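\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\title{\bf\Large A short proof of the sharp two-point density and hitting estimates for non-linear systems of stochastic fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For systems of $d$ non-linear stochastic fractional heat equations driven by space-time white noise, Dalang and Pu proved a sharp Gaussian-type bound on the joint density of $(u(s,y),u(t,x))$ and derived optimal capacity bounds on hitting probabilities. We give a short proof of both results. We test the Malliavin derivative against an adapted direction that moves the solution by a prescribed bump function, up to a small error. This controls the smallest eigenvalue of the Malliavin matrix for all positions of the two points at once, and a Schur complement then controls the determinant. The Gaussian-type bound is obtained without assuming that the drift is bounded. The same bump functions show that the one-point density is strictly positive.
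\end{abstract}

\section{Introduction}

Fix $T>0$, $1<\alpha\le2$ and an integer $d\ge1$, and set $S=[0,T]\times\R$. We study the $\R^d$-valued solution of
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}(t,x)=\mathcal{L}u(t,x)+\sigma(u(t,x))\,\dot W(t,x)+b(u(t,x)),\qquad (t,x)\in S,
\end{equation}
with $u(0,\cdot)=0$. Here $\mathcal{L}=-(-\partial_x^2)^{\alpha/2}$, $\dot W$ is a $d$-dimensional space-time white noise with completed natural filtration $(\mathscr F_t)$, and $\sigma:\R^d\to\R^{d\times d}$ and $b:\R^d\to\R^d$ are Lipschitz.

Let $G(t,\cdot)$ be the symmetric stable density with Fourier transform $e^{-t|\zeta|^\alpha}$. For $a=(t,x)\in S$, write $G_a(r,v)=1_{\{r<t\}}G(t-r,x-v)$. Given jointly measurable adapted fields $X$ and $Y$, with values in $\R^{d\times d}$ and $\R^d$, set
\[
\cI(X,Y)(a)=\int_S G_a(r,v)X(r,v)\,W(dr,dv)+\int_S G_a(r,v)Y(r,v)\,dr\,dv,
\]
the first integral being that of Walsh \cite{Wal86}. Equation \eqref{spde} means that
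\begin{equation}\label{mild}
u=\cI(\sigma(u),b(u)).
\end{equation}
The usual Picard iteration \cite{Wal86,DeD05,ChD15} converges in every $L^p(\Omega)$, uniformly on $S$. Its limit has bounded moments of all orders, and it is the only adapted solution with bounded second moments. We work with its continuous version. The natural metric for $u$ is
\[
\Delta(a,a')=|t-s|^{H}+|x-y|^{\alpha H},\qquad H=\frac{\alpha-1}{2\alpha},\quad a=(t,x),\quad a'=(s,y).
\]

For $\alpha=2$ and additive noise, Dalang, Khoshnevisan and E.~Nualart \cite{DKN07} bounded the probability that $u$ hits a set $A$ from below by the $(d-6)$-dimensional capacity of $A$. For multiplicative noise \cite{DKN09}, they obtained the index $d-6+\eta$ for every $\eta>0$, the loss coming from their estimate of the two-point density. Dalang and Pu \cite{DP} removed this loss and covered all $\alpha\in\,]1,2]$. Our purpose is to give a much shorter proof of their result.

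We keep the names that the hypotheses have in \cite{DP}.
\begin{itemize}
\item[\textbf{P1'}] $\sigma$ and $b$ are $C^\infty$, their derivatives of each order $k\ge1$ are bounded, and $\sigma$ is bounded.
\item[\textbf{P2}] There is $\rho>0$ such that $|\sigma(z)\xi|\ge\rho|\xi|$ for all $z,\xi\in\R^d$.
\end{itemize}
Throughout, $I\subset\,]0,T]$ and $J\subset\R$ are compact intervals of positive length.

\begin{theorem}\label{th:density}
Suppose that \textbf{P1'} and \textbf{P2} hold.
\begin{itemize}
\item[(a)] For each $a\in\,]0,T]\times\R$, the vector $u(a)$ has a $C^\infty$ density $p_a$, and $p_a(z)$ is bounded over $a\in I\times J$ and $z\in\R^d$.
\item[(b)] There is $c>0$ such that, for all distinct $a,a'\in I\times J$, the vector $(u(a'),u(a))$ has a $C^\infty$ density satisfying
\begin{equation}\label{twopoint}
p_{a',a}(z_1,z_2)\le c\,\Delta(a,a')^{-d}\exp\Big(-\frac{|z_1|^2}{c}-\frac{|z_1-z_2|^2}{c\,\Delta(a,a')^2}\Big),\qquad z_1,z_2\in\R^d.
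\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{DP}, namely their Theorem 1.1. There $b$ is also assumed bounded, and the factor $e^{-|z_1|^2/c}$ is absent. Under \textbf{P1'} alone, the decay in $|z_1-z_2|/\Delta$ obtained in \cite[Remark 1.2(b)]{DP} is polynomial of arbitrary order. The other variants mentioned in \cite{DP} are covered in Remark \ref{rem:variants}.
\end{remark}

Lower bounds on hitting probabilities also require the next result. It is \cite[Theorem 1.3]{DP}, for whose proof that paper refers to \cite{Nua13} and to Pu's thesis. We prove it here.

\begin{theorem}\label{th:positive}
Under \textbf{P1'} and \textbf{P2}, $p_a(z)>0$ for every $a\in\,]0,T]\times\R$ and $z\in\R^d$.
\end{theorem}

The proof of the two-point bound in \cite{DP}, like the later one in \cite{DP20a} for higher spatial dimensions, follows the scheme of \cite{DKN09}. The small and the large eigenvalues of the Malliavin matrix are estimated separately, each in several cases depending on the relative position of the points and on an auxiliary scale \cite[Propositions 4.10 and 4.11]{DP}. This requires refined bounds on the Malliavin derivative over short time intervals \cite[Lemmas 4.3, 4.4, A.2 and A.3]{DP}. The inverse matrix is then estimated block by block.

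We use none of these steps. Let $\phi$ be a bump function of height $1$ and $\Delta$-radius $\eps$, and let $\theta$ be a unit vector. The adapted direction
\[
h=\big((\partial_t-\mathcal L)\phi\big)\,\sigma(u)^{-1}\theta
\]
has $L^2(S)$-norm $O(1/\eps)$, and Gronwall's lemma shows that the derivative of $u$ in this direction is $\phi\theta+O(\eps)$. A bump centered at one point vanishes at the other, whether the two are separated in time or in space. This gives the sharp bound on the smallest eigenvalue, for one point and for two (Proposition \ref{prop:eigen}). A Schur complement turns these two bounds into the sharp bound on the determinant. Finally, we divide the increment by $\Delta$ before integrating by parts, so that the textbook density estimate applies as it stands.

Several of these devices are borrowed. Testing against bump functions is a classical way of proving local nondeterminism for Gaussian fields; see Pitt \cite{Pit78}, and \cite{HL26} for the heat equation. Deterministic directions $(\partial_t-\partial_x^2)\phi$ were used by Dalang and Pu \cite{DP20b} for the linear equation. Adapted directions containing $\sigma^{-1}$ are familiar from the Bismut--Elworthy--Li formula \cite{EL94}. The Schur complement plays the role of a Gaussian conditional variance. Related ideas for Malliavin matrices appear in \cite{BN21}, which treats time increments at a fixed $x$ by a triangular decomposition, and in work on Hermite processes (see \cite{Mol26} and its references). Finite-dimensional families of Girsanov shifts are the standard route to positivity \cite{BaP98,Nua13}; we use Brouwer's theorem where those papers use the inverse function theorem.

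We turn to hitting probabilities. Let $\mathrm K_\beta(r)$ equal $r^{-\beta}$ if $\beta>0$, $\log(e\vee r^{-1})$ if $\beta=0$, and $1$ if $\beta<0$. Energy and capacity are defined by
\[
\mathcal E_\beta(\mu)=\iint \mathrm K_\beta(|z_1-z_2|)\,\mu(dz_1)\mu(dz_2),\qquad
\mathrm{Cap}_\beta(A)=\Big(\inf_\mu\mathcal E_\beta(\mu)\Big)^{-1},
\]
where $\mu$ ranges over the probability measures on the compact set $A$. We write $\mathscr H_\beta$ for $\beta$-dimensional Hausdorff measure, taken to be infinite when $\beta<0$. The following is \cite[Theorem 1.5]{DP}.

\begin{theorem}\label{th:hit}
Suppose that \textbf{P1'} and \textbf{P2} hold. Let $(\cT,Q)$ be one of the pairs
\[
\Big(I\times J,\ \frac{2(\alpha+1)}{\alpha-1}\Big),\qquad
\Big(\{t\}\times J,\ \frac{2}{\alpha-1}\Big),\qquad
\Big(I\times\{x\},\ \frac{2\alpha}{\alpha-1}\Big),
\]
where $t\in\,]0,T]$ and $x\in\R$. Given $M,\eta>0$, there are positive constants $c_1=c_1(\cT,M)$ and $c_2=c_2(\cT,\eta)$ such that every compact $A\subset[-M,M]^d$ satisfies
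\[
c_1\,\mathrm{Cap}_{d-Q}(A)\le \P\{u(\cT)\cap A\ne\emptyset\}\le c_2\,\mathscr H_{d-Q-\eta}(A).
\]
\end{theorem}

In the third case the constants do not depend on $x$, since the law of $u$ is invariant under spatial translations. We do not address the $\eta$ in the upper bound. It is removed in \cite[Theorem 1.6]{DP} for the linear equation, and in \cite{DNP25} when $\alpha=2$, $b=0$, $\cT=I\times J$ and the components of $u$ are independent copies of a scalar solution.

Theorem \ref{th:density}(a) is proved in Section \ref{sec:one}, Theorem \ref{th:density}(b) in Section \ref{sec:two}, and the other two theorems in Section \ref{sec:hit}. No result of \cite{DP} or \cite{DKN09} is used.

\section{Tools from stochastic analysis and Malliavin calculus}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, always with $p\ge2$. Constants may depend on $d,\alpha,T,\sigma,b$ and may change from line to line.

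For deterministic $g$ and adapted $X,Y$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\int_S gX\,dW+\int_S gY\Big\|_p\le C\sqrt p\,\Big(\int_S g^2\|X\|_p^2\Big)^{1/2}+\int_S|g|\,\|Y\|_p,
\end{equation}
with $C$ independent of $p$; see \cite[Proposition 4.4]{Kho14}. Since $\int G(t,v)\,dv=1$ and $\int G(t,v)^2dv=Ct^{-1/\alpha}$, it follows that
\begin{equation}\label{conv}
\|\cI(X,Y)(t,x)\|_p^2\le C\int_0^t(t-r)^{-1/\alpha}\sup_v\big(p\|X(r,v)\|_p^2+\|Y(r,v)\|_p^2\big)\,dr,
\end{equation}
again with $C$ independent of $p$. We use Gronwall's lemma in the following form: if $m\ge0$ is bounded on $[0,T]$, then
\begin{equation}\label{gronwall}
m(t)\le A+B\int_0^t(t-r)^{-1/\alpha}m(r)\,dr\ \text{ for all } t\quad\Longrightarrow\quad \sup m\le C_B\,A.
\end{equation}
To see this, multiply by $e^{-\beta t}$ and take the supremum, with $\beta$ so large that $B\int_0^\infty r^{-1/\alpha}e^{-\beta r}dr\le\frac12$.

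Our notation for Malliavin calculus is that of \cite{Nua06}. The Hilbert space is $\HH=L^2(S;\R^d)$, the derivative is $DF=(D^{(j)}_{r,v}F)$, the norm of $\mathbb D^{k,p}$ is $\|\cdot\|_{k,p}$, and $\mathbb D^\infty=\bigcap_{k,p}\mathbb D^{k,p}$. The Malliavin matrix of a random vector $F$ is $\gamma_F=(\langle DF_k,DF_l\rangle_\HH)_{k,l}$.

The Skorohod integral extends the Walsh integral and is continuous from $\mathbb D^{k+1,p}(\HH)$ to $\mathbb D^{k,p}$ \cite[Proposition 1.5.7]{Nua06}. With Minkowski's inequality, this gives
\begin{equation}\label{meyer}
\Big\|\int_S gX\,dW+\int_S gY\Big\|_{k,p}\le C_{k,p}\Big(\|g\|_{L^2(S)}\sup_S\|X\|_{k+1,p}+\|g\|_{L^1(S)}\sup_S\|Y\|_{k,p}\Big).
\end{equation}

We need the standard criterion for densities in the following form.

\begin{prop}\label{prop:criterion}
Let $F\in(\mathbb D^\infty)^n$, and suppose that $(\det\gamma_F)^{-1}$ has moments of all orders. Then $F$ has a $C^\infty$ density $p_F$, and
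\[
p_F(z)\le C\,\P\{|F|\ge|z|\}^{1/2},\qquad z\in\R^n.
\]
The constant depends only on $n$ and on upper bounds for $\|F\|_{k,p}$ and $\|(\det\gamma_F)^{-1}\|_p$, for some $k$ and $p$ determined by $n$.
\end{prop}

\begin{proof}
By \cite[Propositions 2.1.4 and 2.1.5]{Nua06}, the density is smooth and $p_F(z)=\E[1_{\{F_i>z_i\ \forall i\}}\Theta]$, where $\|\Theta\|_2$ is bounded in terms of the stated quantities. These quantities are unaffected by changing the signs of coordinates of $F$, so we may assume that all $z_i\ge0$. The event in the indicator then implies $|F|\ge|z|$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

The Malliavin differentiability of $u$ is also standard; see \cite{BaP98} for $d=1$ and $\alpha=2$. For completeness, the appendix gives the proof in our setting. We write $\sigma'(z)w$ and $b'(z)w$ for the derivatives at $z$ in the direction $w$, and $e_1,\dots,e_d$ for the canonical basis of $\R^d$.

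\begin{prop}\label{prop:smooth}
Under \textbf{P1'}, the components of $u(a)$, $\sigma(u(a))$ and $b(u(a))$ are bounded in every $\mathbb D^{k,p}$, uniformly over $a\in S$. Moreover, $D_{r,v}u(t,x)=0$ for $r>t$, and
\begin{equation}\label{Du}
D^{(j)}_{r,v}u(a)=G_a(r,v)\,\sigma(u(r,v))e_j+\cI\big(\sigma'(u)D^{(j)}_{r,v}u,\ b'(u)D^{(j)}_{r,v}u\big)(a).
\end{equation}
\end{prop}

From now on, \textbf{P1'} and \textbf{P2} are in force.

\section{The smallest eigenvalue and the one-point density}\label{sec:one}

Fix a smooth function $\psi:\R^2\to[0,1]$ with $\psi(0,0)=1$ and with support in $\{(r,v):|r|^H+|v|^{\alpha H}<1\}$. For $a=(t,x)\in S$ and $0<\eps\le t^H$, define on $S$
\[
\phi_{a,\eps}(r,v)=\psi\Big(\frac{r-t}{\eps^{1/H}},\frac{v-x}{\eps^{1/(\alpha H)}}\Big),\qquad f_{a,\eps}=(\partial_r-\mathcal L)\phi_{a,\eps}.
\]
Then $\phi_{a,\eps}(a)=1$, and $\phi_{a,\eps}(a')=0$ whenever $\Delta(a,a')\ge\eps$. In particular, $\phi_{a,\eps}$ vanishes at time $0$, so Duhamel's formula reads
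\begin{equation}\label{duhamel}
\int_S G_{a'}\,f_{a,\eps}=\phi_{a,\eps}(a'),\qquad a'\in S.
\end{equation}
The function $(\partial_r-\mathcal L)\psi$ is bounded and square integrable, and $f_{a,\eps}$ is $\eps^{-1/H}$ times this function evaluated at the rescaled point. Since $1-1/\alpha=2H$,
\begin{equation}\label{cost}
\|f_{a,\eps}\|_{L^2(S)}^2\le C\eps^{-2/H}\,\eps^{1/H}\,\eps^{1/(\alpha H)}=C\eps^{-2}.
\end{equation}

A bump lasts for so short a time that the noise and the drift hardly amplify it. This is the content of the next lemma.

\begin{lemma}\label{lem:bump}
Let $\phi=\phi_{a,\eps}$ and $\theta\in\R^d$. Let $V,X,Y$ be adapted fields such that $\sup_S\|V\|_p<\infty$ and, for some constant $L$,
\[
V=\phi\theta+\cI(X,Y),\qquad |X|+|Y|\le L|V|.
\]
Then $\sup_S\|V-\phi\theta\|_p\le C_{p,L}\,\eps|\theta|$.
\end{lemma}

\begin{proof}
Let $a=(t,x)$ and $m(s)=\sup_y\|(V-\phi\theta)(s,y)\|_p^2$. By \eqref{conv},
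\[
m(s)\le C_{p,L}\int_0^s(s-r)^{-1/\alpha}\Big(|\theta|^2\,1_{\{|r-t|\le\eps^{1/H}\}}+m(r)\Big)\,dr.
\]
The integral of $(s-r)^{-1/\alpha}$ over any subinterval of $[0,s]$ of length at most $2\eps^{1/H}$ is at most $\int_0^{2\eps^{1/H}}r^{-1/\alpha}dr=C\eps^2$. Now apply \eqref{gronwall}.
\end{proof}

Let $\lambda(a_1,\dots,a_n)$ denote the smallest eigenvalue of the Malliavin matrix of the $\R^{nd}$-valued vector $U=(u(a_1),\dots,u(a_n))$. The following is our main estimate. We shall use it for $n=1$ and $n=2$.

\begin{prop}\label{prop:eigen}
Let $a_i=(t_i,x_i)\in S$ for $1\le i\le n$. Let $\delta>0$ satisfy $\delta\le t_i^H$ for all $i$ and $\delta\le\Delta(a_i,a_j)$ for all $i\ne j$. Then, for every $p$,
\[
\|\lambda(a_1,\dots,a_n)^{-1}\|_p\le C_{n,p}\,\delta^{-2}.
\]
\end{prop}

\begin{proof}
Fix $0<\eps\le\delta$. For $1\le i\le n$ and $\theta\in\{e_1,\dots,e_d\}$, set
\[
h(r,v)=f_{a_i,\eps}(r,v)\,\sigma(u(r,v))^{-1}\theta,\qquad V(a)=\big(\langle Du_k(a),h\rangle_\HH\big)_{1\le k\le d}.
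\]
By \textbf{P2} and \eqref{cost}, $\|h\|_\HH\le C/\eps$ almost surely. By Proposition \ref{prop:smooth}, $V$ is adapted and has bounded moments of all orders.

Multiply \eqref{Du} by the $j$-th component of $h(r,v)$, sum over $j$ and integrate over $(r,v)\in S$. In the first term $\sigma$ cancels, and \eqref{duhamel} applies. We obtain
\begin{equation}\label{eqV}
V=\phi_{a_i,\eps}\,\theta+\cI\big(\sigma'(u)V,\ b'(u)V\big).
\end{equation}
Here $h(r,v)$ may be moved inside the stochastic integral because it is bounded and $\mathscr F_r$-measurable, while the integrand vanishes before time $r$. The integrals may be interchanged by the stochastic Fubini theorem \cite[Theorem 2.6]{Wal86}, used with the finite measure $f_{a_i,\eps}^2\,dr\,dv$. Indeed, since $|h|\le|f_{a_i,\eps}|/\rho$, its hypothesis follows from $\int_SG_a^2\,\E\|Du\|_\HH^2<\infty$.

Lemma \ref{lem:bump} applied to \eqref{eqV} gives
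\[
\|V(a_j)-1_{\{i=j\}}\theta\|_q\le C_q\,\eps,\qquad 1\le j\le n,\quad q\ge2.
\]
List the $nd$ directions just constructed as $h_1,\dots,h_{nd}$, in the same order as the coordinates of $U$. The last display says that the matrix $B=(\langle DU_k,h_l\rangle_\HH)_{k,l}$ satisfies $\|B-\mathrm{Id}\|_q\le C_{n,q}\,\eps$. On the event $\{|B-\mathrm{Id}|\le\frac12\}$, every unit vector $\xi\in\R^{nd}$ satisfies
\[
\frac12\le\xi^TB\xi=\Big\langle\sum_k\xi_kDU_k,\ \sum_l\xi_lh_l\Big\rangle_\HH\le\frac{C_n}{\eps}\,(\xi^T\gamma_U\xi)^{1/2}.
\]
Hence there is $c>0$, independent of $q$, such that
\[
\P\{\lambda(a_1,\dots,a_n)<c\,\eps^2\}\le\P\{|B-\mathrm{Id}|>\tfrac12\}\le C_{n,q}\,\eps^q.
\]
Put $\eps=\tau\delta$ and recall that $\delta\le T^H$. Then $\P\{\lambda(a_1,\dots,a_n)/\delta^2<c\tau^2\}\le C_{n,q}\,\tau^q$ for all $\tau\in\,]0,1]$. Taking $q>2p$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}(a)]
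Let $a=(t,x)$ with $t>0$. Since $\det\gamma_{u(a)}\ge\lambda(a)^d$, Proposition \ref{prop:eigen} with $n=1$ and $\delta=t^H$ gives $\|(\det\gamma_{u(a)})^{-1}\|_p\le C_p\,t^{-2dH}$. The assertion follows from Propositions \ref{prop:criterion} and \ref{prop:smooth}.
\end{proof}

\section{Gaussian-type bound for the two-point density}\label{sec:two}

For distinct $a,a'\in S$, write $\Delta=\Delta(a,a')$ and
\[
F=\Big(u(a'),\ \frac{u(a)-u(a')}{\Delta}\Big).
\]
We shall show that Proposition \ref{prop:criterion} applies to $F$, with a constant that is uniform over $a,a'\in I\times J$.

\subsection{Two technical lemmas}

The first lemma is a standard estimate for the kernel; compare \cite[Proposition 4.4]{ChD15}.

\begin{lemma}\label{lem:kernel}
For all $a,a'\in S$, $\ \|G_a-G_{a'}\|_{L^2(S)}+\|G_a-G_{a'}\|_{L^1(S)}\le C\Delta$.
\end{lemma}

\begin{proof}
By symmetry, we may take $a'=(s,y)$ and $a=(s+\tau,y+w)$ with $\tau\ge0$. Put $\ell=\tau^{1/\alpha}+|w|$, so that $\ell^{\alpha H}\le\Delta$. The times in $[s,s+\tau]$ contribute $C\tau^{2H}\le C\Delta^2$ to the squared $L^2$-norm, and $\tau\le C\ell$ to the $L^1$-norm. It remains to consider
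\[
k_r=G(r+\tau,\cdot+w)-G(r,\cdot),\qquad 0<r<s.
\]
Its Fourier transform satisfies $|\hat k_r(\zeta)|\le2e^{-r|\zeta|^\alpha}(1\wedge\ell|\zeta|)$. By Plancherel's theorem,
\[
\int_0^s\|k_r\|_{L^2(\R)}^2\,dr\le C\int_\R|\zeta|^{-\alpha}(1\wedge\ell|\zeta|)^2\,d\zeta=C'\ell^{\alpha-1}\le C'\Delta^2.
\]
Next, the symmetric stable density $G(r,\cdot)$ is unimodal, so its total variation is $2G(r,0)=Cr^{-1/\alpha}$. A translation by $z$ therefore changes it by at most $Cr^{-1/\alpha}|z|$ in $L^1(\R)$. By the semigroup property, and because $G(1,\cdot)$ has a finite first moment,
\[
\|k_r\|_{L^1(\R)}\le Cr^{-1/\alpha}\int_\R G(\tau,z)\,|w-z|\,dz\le C'r^{-1/\alpha}\ell.
\]
Thus $\|G_a-G_{a'}\|_{L^1(S)}\le C\ell$. This norm is also at most $2T$, so it is at most $C\ell^{\alpha H}\le C\Delta$.
\end{proof}

\begin{lemma}\label{lem:F}
Uniformly over distinct $a,a'\in S$, we have $\|F\|_{k,p}\le C_{k,p}$ for all $k$ and $p$, and $\|F\|_p\le C\sqrt p$ with $C$ independent of $p$.
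\end{lemma}

\begin{proof}
Each of the two blocks of $F$ has the form $\int_S g\,\sigma(u)\,dW+\int_Sg\,b(u)$, with $g=G_{a'}$ or $g=(G_a-G_{a'})/\Delta$. In both cases $\|g\|_{L^2(S)}+\|g\|_{L^1(S)}\le C$, by Lemma \ref{lem:kernel}. The first claim therefore follows from \eqref{meyer} and Proposition \ref{prop:smooth}.

Let $m(t)=\sup_x\|u(t,x)\|_p^2$. Since $\sigma$ is bounded and $b$ has linear growth, \eqref{conv} gives $m(t)\le Cp+C\int_0^t(t-r)^{-1/\alpha}m(r)\,dr$, with $C$ independent of $p$. By \eqref{gronwall}, $m\le Cp$, and so $\sup_S\|b(u)\|_p\le C\sqrt p$. The second claim now follows from \eqref{bdg} and the boundedness of $\sigma$.
\end{proof}

\subsection{The determinant of the Malliavin matrix}

\begin{prop}\label{prop:det}
For every $p$, $\|(\det\gamma_F)^{-1}\|_p$ is bounded over distinct $a,a'\in I\times J$.
\end{prop}

\begin{proof}
Let $U=(u(a'),u(a))$. By Proposition \ref{prop:eigen}, $\gamma_U$ is almost surely positive definite. Write it in $d\times d$ blocks and form the Schur complement:
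\[
\gamma_U=\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{pmatrix},\qquad
\Gamma_{11}=\gamma_{u(a')},\qquad \Sigma=\Gamma_{22}-\Gamma_{21}\Gamma_{11}^{-1}\Gamma_{12}.
\]
For $w\in\R^d$ and $\xi=(-\Gamma_{11}^{-1}\Gamma_{12}w,\,w)$, we have $w^T\Sigma w=\xi^T\gamma_U\xi\ge\lambda(a',a)|w|^2$. Since $F$ is the image of $U$ under a linear map with determinant $\Delta^{-d}$,
\[
\det\gamma_F=\Delta^{-2d}\det\Gamma_{11}\,\det\Sigma\ \ge\ \lambda(a')^d\,\Big(\frac{\lambda(a',a)}{\Delta^2}\Big)^d.
\]
Let $\delta_0=(\min I)^H$. Apply Proposition \ref{prop:eigen} to $\lambda(a')$ with $\delta=\delta_0$, and to $\lambda(a',a)$ with $\delta=\delta_0\wedge\Delta$. As $\Delta$ is bounded on $I\times J$, we have $\delta_0\wedge\Delta\ge c\Delta$. Both factors on the right thus have uniformly bounded negative moments of all orders, and the Cauchy--Schwarz inequality completes the proof.
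\end{proof}

\subsection{Proof of Theorem \ref{th:density}(b)}

By Lemma \ref{lem:F}, $\P\{|F|\ge R\}\le(C\sqrt p/R)^p$ for all $p\ge2$. Choosing $p=(R/(eC))^2$ when this is at least $2$, we get $\P\{|F|\ge R\}\le\exp(2-R^2/(eC)^2)$ for all $R\ge0$. By Lemma \ref{lem:F} and Propositions \ref{prop:det} and \ref{prop:criterion}, $F$ has a smooth density, and
\[
p_F(z)\le c\,e^{-|z|^2/c},\qquad z\in\R^{2d},
\]
with $c$ independent of $a,a'\in I\times J$. Since $p_{a',a}(z_1,z_2)=\Delta^{-d}\,p_F\big(z_1,(z_2-z_1)/\Delta\big)$, this is \eqref{twopoint}. \qed

\section{Proof of Theorems \ref{th:positive} and \ref{th:hit}}\label{sec:hit}

\subsection{Proof of Theorem \ref{th:positive}}

Fix $a=(t,x)$ with $t>0$, and $z\in\R^d$. Choose $\kappa\in\,]0,1[$ with $\kappa^2(d+1)>d$, and $N>0$ with $\P\{|u(a)-z|\le N\}\ge\frac34$. Let $\mathcal B=\{\theta\in\R^d:|\theta|\le N+2\}$. For $0<\eps\le t^H$ and $\theta\in\mathcal B$, let $u^\theta$ be the solution, given by Picard iteration, of
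\[
u^\theta=\phi_{a,\eps}\,\theta+\cI\big(\sigma(u^\theta),b(u^\theta)\big).
\]
Write $u^\theta(a)=u(a)+\theta+R(\theta)$, so that $R(0)=0$. Lemma \ref{lem:bump}, applied to $V=u^\theta-u^{\theta'}$, gives
\[
\|R(\theta)-R(\theta')\|_p\le C_p\,\eps\,|\theta-\theta'|\qquad\text{for all } p.
\]
By Kolmogorov's theorem \cite[Theorem 1.4.1]{Kun90}, $R$ has a version whose $\kappa$-H\"older constant $Y$ on $\mathcal B$ satisfies $\E[Y]\le C\eps$, with $C$ independent of $\eps$. We fix $\eps$ so small that the event
\[
\Omega_0=\{|u(a)-z|\le N,\ Y\le1/(N+2)\}
\]
has probability at least $\frac12$.

On $\Omega_0$, we have $|R|\le1$ on $\mathcal B$. The continuous map $\theta\mapsto z-u(a)-R(\theta)$ then sends the ball $\{|\theta|\le N+1\}$ into itself, so it has a fixed point $\theta_0$ by Brouwer's theorem. If $|\theta-\theta_0|\le\tau\le1$, then $\theta\in\mathcal B$ and $|u(a)+\theta+R(\theta)-z|\le2\tau^\kappa$. On $\Omega_0$, the set of $\theta\in\mathcal B$ satisfying this last inequality therefore has volume at least $c\tau^d$. By Fubini's theorem,
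\begin{equation}\label{volume}
\int_{\mathcal B}\P\{|u^\theta(a)-z|\le2\tau^\kappa\}\,d\theta\ge\frac c2\,\tau^d,\qquad0<\tau\le1.
\end{equation}

We now compare the laws of $u^\theta$ and $u$. The adapted field $h=f_{a,\eps}\,\sigma(u^\theta)^{-1}\theta$ satisfies $\|h\|_\HH\le C(N+2)/\eps$. Hence
\[
Z=\exp\Big(-\int_Sh\cdot dW-\tfrac12\|h\|_\HH^2\Big)
\]
has mean one, and each of its positive and negative moments is bounded over $\theta\in\mathcal B$. By Girsanov's theorem \cite[Theorem 10.14]{DPZ14}, $\dot W+h$ is a white noise under $\tilde\P=Z\cdot\P$. By \eqref{duhamel}, $u^\theta$ solves \eqref{mild} driven by this noise, and its second moments under $\tilde\P$ are bounded. It is thus the limit of the corresponding Picard iterates, so its law under $\tilde\P$ is the law of $u$ under $\P$. H\"older's inequality gives, for Borel sets $A$,
\[
\P\{u^\theta(a)\in A\}=\tilde\E\big[Z^{-1}1_{\{u^\theta(a)\in A\}}\big]\le C\,\P\{u(a)\in A\}^\kappa.
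\]

Suppose that $p_a(z)=0$. Since $p_a$ is smooth, $\P\{|u(a)-z|\le r\}\le Cr^{d+1}$ for $r\le2$. The left-hand side of \eqref{volume} is then at most $C\tau^{\kappa^2(d+1)}$, which contradicts \eqref{volume} as $\tau\to0$. \qed

\subsection{Proof of Theorem \ref{th:hit}: upper bound}

What remains are the usual covering and second moment arguments (compare \cite{DKN07}). Each set $\cT$ lies in a rectangle to which Theorem \ref{th:density} applies. Let $\nu$ be normalized Lebesgue measure on the rectangle or segment $\cT$. The three values of $Q$ are $\frac1H+\frac1{\alpha H}$, $\frac1{\alpha H}$ and $\frac1H$. In each case, therefore, a $\Delta$-ball of radius $r$ has $\nu$-measure at most $Cr^Q$, and for $r\le1$ the set $\cT$ is covered by at most $Cr^{-Q}$ such balls with centers in $\cT$.

Let $0<\kappa<1$. By Lemma \ref{lem:F} and Kolmogorov's theorem,
\[
Y=\sup_{a\ne a'\in\cT}\frac{|u(a)-u(a')|}{\Delta(a,a')^\kappa}
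\]
has moments of all orders. Let $z\in\R^d$ and $0<\eps\le1$, and cover $\cT$ as above with $r=\eps^{1/\kappa}$. If $u(\cT)$ meets the ball $B(z,\eps)$ and $Y\le\eps^{\kappa-1}$, then $|u(a)-z|\le2\eps^\kappa$ for one of the centers $a$. By Theorem \ref{th:density}(a),
\[
\P\{u(\cT)\cap B(z,\eps)\ne\emptyset\}\le C\eps^{\kappa d-Q/\kappa}+\E[Y^q]\,\eps^{(1-\kappa)q}\le C'\eps^{d-Q-\eta},
\]
provided that $\kappa$ is close enough to $1$ and $q$ is then taken large. If $d-Q-\eta\ge0$, summing over covers of $A$ by small balls gives the upper bound. Otherwise there is nothing to prove. \qed

\subsection{Proof of Theorem \ref{th:hit}: lower bound}

Let $\mu$ be a probability measure on $A$ with $\mathcal E_{d-Q}(\mu)<\infty$; if there is none, the capacity is zero. For $0<\eps\le1$, let $g_\eps$ be the convolution of $\mu$ with the uniform probability density on $B(0,\eps)$, and set
\[
N_\eps=\int_\cT g_\eps(u(a))\,\nu(da).
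\]
The function $z\mapsto\int p_a(z)\,\nu(da)$ is positive by Theorem \ref{th:positive}, and lower semicontinuous by Fatou's lemma. It thus has a positive minimum $c_0$ on $[-M-1,M+1]^d$, and $\E[N_\eps]\ge c_0$.

With $c$ as in \eqref{twopoint}, put
\[
\Phi(z)=c\iint\Delta(a,a')^{-d}\exp\Big(-\frac{|z|^2}{c\,\Delta(a,a')^2}\Big)\,\nu(da)\nu(da').
\]
Then
\[
\E[N_\eps^2]\le\iint\Phi(z_1-z_2)\,g_\eps(z_1)g_\eps(z_2)\,dz_1dz_2\le\iint\Phi(z_1-z_2)\,\mu(dz_1)\mu(dz_2).
\]
The first inequality comes from \eqref{twopoint}. The second holds for each Gaussian in the mixture $\Phi$ by Parseval's identity, since a Gaussian has positive Fourier transform and $|\hat g_\eps|\le|\hat\mu|$.

Splitting the integral that defines $\Phi$ according to the dyadic size of $\Delta(a,a')$, we find
\[
\Phi(z)\le C\sum_{j\ge0}2^{j(d-Q)}\exp(-4^j|z|^2/C)\le C'\,\mathrm K_{d-Q}(|z|).
\]
Indeed, for $d<Q$ the series is bounded. For $d\ge Q$, the terms with $2^j|z|\le1$ sum to at most a constant times $\mathrm K_{d-Q}(|z|)$, and the others to at most a constant times $|z|^{Q-d}\le\mathrm K_{d-Q}(|z|)$. By the Cauchy--Schwarz inequality,
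\[
\P\{\mathrm{dist}(u(\cT),A)\le\eps\}\ge\P\{N_\eps>0\}\ge\frac{\E[N_\eps]^2}{\E[N_\eps^2]}\ge\frac{c_0^2}{C'\,\mathcal E_{d-Q}(\mu)}.
\]
As $u(\cT)$ and $A$ are compact, the event on the left decreases to $\{u(\cT)\cap A\ne\emptyset\}$ when $\eps\downarrow0$. Optimizing over $\mu$ finishes the proof. \qed

\begin{remark}\label{rem:variants}
(a) The boundedness of $\sigma$ is used neither in Section \ref{sec:one} nor in the appendix. Theorem \ref{th:density}(a) therefore holds without it, as stated in \cite[Remark 1.2(a)]{DP}.

(b) The three theorems also hold for $\alpha=2$ on $[0,1]$, with Dirichlet or Neumann boundary conditions and with $J$ and $x$ inside $]0,1[$; compare \cite[Remark 1.4]{DP}. The kernel enters the proofs only through \eqref{conv}, \eqref{duhamel} and Lemma \ref{lem:kernel}. Inequality \eqref{conv} holds because the kernel at time $t$ has mass at most $1$ and squared $L^2$-norm at most $Ct^{-1/2}$. Identity \eqref{duhamel} holds when the bump is supported away from the boundary, so we only need to keep $\eps$ and $\delta$ below a fixed positive constant. The $L^2$-bound of Lemma \ref{lem:kernel} is classical for these kernels (see \cite[Chapter 3]{Wal86} and \cite{BMS95}), and on a bounded domain it implies the $L^1$-bound.
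\end{remark}

\appendix
\section{Malliavin differentiability of the solution}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $u^{(0)}=0$ and $u^{(n+1)}=\cI(\sigma(u^{(n)}),b(u^{(n)}))$ be the Picard iterates. By the chain rule and \eqref{meyer}, $\sup_S\|u^{(n)}\|_{k,p}<\infty$ for all $n,k,p$. We show by induction on $k$ that these bounds are uniform in $n$. For $k=0$, this follows from the convergence of the iteration.

Let $k\ge1$. The commutation rule for $D$ and the stochastic integral \cite[Section 1.3]{Nua06} gives
\[
D^ku^{(n+1)}(a)=\Xi_n(a)+\cI\big(D^k\sigma(u^{(n)}),D^kb(u^{(n)})\big)(a).
\]
Here $\Xi_n(a)$ is a sum of $k$ terms, each equal to $G_a(r,v)\,D^{k-1}\sigma(u^{(n)}(r,v))$ up to the order of the variables. By Minkowski's inequality and the induction hypothesis, $\Xi_n(a)$ is bounded in $L^p(\Omega;\HH^{\otimes k})$, uniformly in $n$ and $a$. The same is true of
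\[
D^k\sigma(u^{(n)})-\sigma'(u^{(n)})D^ku^{(n)}\quad\text{and}\quad D^kb(u^{(n)})-b'(u^{(n)})D^ku^{(n)},
\]
which are sums of products of bounded factors and derivatives of $u^{(n)}$ of order less than $k$.

Burkholder's inequality, and hence \eqref{conv} with a constant depending on $p$, also holds for integrands with values in a Hilbert space. Therefore the bounded function
\[
m_N(t)=\max_{n\le N}\,\sup_x\|D^ku^{(n)}(t,x)\|^2_{L^p(\Omega;\HH^{\otimes k})}
\]
satisfies $m_N(t)\le C+C\int_0^t(t-r)^{-1/\alpha}m_N(r)\,dr$, with $C$ independent of $N$. Now \eqref{gronwall} completes the induction.

By \cite[Lemma 1.5.3]{Nua06} and weak lower semicontinuity of the norm, the limit $u(a)$ belongs to every $\mathbb D^{k,p}$ and satisfies the same bounds. The chain rule gives the bounds for $\sigma(u)$ and $b(u)$. Adaptedness implies that $D_{r,v}u(t,x)=0$ for $r>t$, and the commutation rule applied to \eqref{mild} gives \eqref{Du}.
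\end{proof}

\end{document}
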